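\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Topp}{T^{\mathrm{opp}}}
\newcommand{\tod}{\xrightarrow{\ \mathrm d\ }}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title[Critical Exponents by Martingales]{A Martingale Proof of the Critical Exponents for Random Matrix Products}
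\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalhoub, Lamb and Rasmussen recently found the critical exponents and scaling limits of three transient observables of a random matrix product whose top Lyapunov exponent tends to zero. We give a short proof of their results, including the near-critical renewal and diffusion limits. It uses no twisted transfer operators, Fourier analysis or local limit theorem. From the theory of random matrices we need only two classical facts about the limiting law: the projective action contracts on average, and the asymptotic variance is positive. The proof also shows that convergence of the matrix laws in total variation can be relaxed to weak convergence.
\end{abstract}
\maketitle

\section{Introduction}

Let $A_1,A_2,\ldots$ be independent invertible matrices with a compactly supported law $\mu$, and let $G_n=A_n\cdots A_1$. By the theorem of Furstenberg and Kesten \cite{FK}, $\|G_n\|$ has a deterministic exponential growth rate $\lambda_\mu$, the top Lyapunov exponent. If $\lambda_\mu$ is small but not zero, an orbit $G_nx$ fluctuates for a long time before this rate becomes visible.

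Chalhoub, Lamb and Rasmussen \cite{CLR} measured this transient by three counts: the number $N$ of escapes from the unit ball, the number $L(a,b)$ of visits to the annulus $e^a\le\|y\|\le e^b$, and the time $\Topp$ spent on the side of the unit sphere opposite to the drift. Suppose that $\mu$ tends in total variation to a strongly irreducible and proximal law $\mu_0$ with $\lambda_{\mu_0}=0$. They proved that
\[
\E_\mu[N]\sim\frac{\kappa_0}{|\lambda_\mu|},\qquad
\E_\mu[L(a,b)]\sim\frac{b-a}{|\lambda_\mu|},\qquad
\E_\mu[\Topp]\sim\frac{\sigma_0^2}{2\lambda_\mu^2},
\]
with explicit constants, and identified the three limiting distributions. Their central result is a renewal theorem: the expected occupation measure of the direction and the logarithmic radius, multiplied by $|\lambda_\mu|$, tends to the product of the stationary measure $\nu_0$ and Lebesgue measure.

The proof in \cite{CLR}, which is the only one we know of, is spectral. It uses the joint analyticity of twisted transfer operators and their spectral data \cite{CGLR}, a bound on the spectral radius at every nonzero frequency, resolvent asymptotics, Fourier inversion and a criterion for vague convergence. The assertions at $\mu_0$ use in addition the local limit theorem and the law of the iterated logarithm for matrix products.

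We prove all five theorems of \cite{CLR} without these tools, and for weak convergence $\mu\to\mu_0$. Weak convergence covers, for example, a finitely supported law whose matrices are perturbed. The argument has four parts.

\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item Up to a bounded error, $\log\|G_nx\|-n\lambda_\mu$ is a martingale. This gives the diffusion limit and the results on $\Topp$.
\item At $\mu_0$, almost every orbit accumulates, up to sign, at every point of one fixed line. Hence bounded continuous harmonic functions are constant.
\item It follows that every limit point of the normalized renewal measures is a multiple of $\nu_0\otimes\Leb$. A discrete Tanaka formula compares the renewal measure with $\E_\mu[\Topp]$. It shows both that limit points exist and that the multiple is $1$. In this way the exponent $1$ is deduced from the exponent $2$.
\item One inequality for binomial moments gives both exponential limits.
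\end{enumerate}

Several of these ideas have a long history. The martingale is Gordin's \cite{Gordin}; it was applied to matrix products by Benoist and Quint \cite{BQ} and by Grama, Le Page and Peign\'e \cite{GLP}. The stability of contraction under perturbation is in the spirit of Le Page \cite{LePage89}. Identifying limits of renewal measures through harmonic functions is the method of Feller \cite[Chapter XI]{Feller} and Kesten \cite{Kesten}. Renewal theorems for a fixed matrix law are proved in \cite{Kesten,GL,BM}. The work closest in method to part (3) is that of Denisov, Korshunov and Wachtel \cite{DKW}, who use test functions to obtain renewal theorems for real Markov chains whose drift vanishes at infinity. The scalar case of the limit law for $\Topp$ is due to Schulte-Geers and Stadje \cite{SS}, and part (4) is the moment method of Darling and Kac \cite{DK}. From \cite{CLR} we keep the truncation argument for $\Topp$ and the computation of $\kappa_0$ as the measure of a crossing set.

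Part (2) is related to the oscillation theorem of Bougerol \cite{Bougerol}, to the recurrence and ergodicity results of Guivarc'h and Raja \cite{GR}, and to the non-arithmeticity theorem of Guivarc'h and Urban \cite[Proposition 4.6]{GU}. We use none of these results. We give a direct proof, valid for every starting point, whose one step against arithmeticity ends with Furstenberg's argument on atoms of maximal mass \cite{Furstenberg}.

\section{Setup and Statement of the Main Results}\label{sec:setup}

Fix $d\ge2$ and a compact set $S\subset GL(d,\R)$. We give the set $P(S)$ of probability measures on $S$ the \emph{weak} topology. Under $\Prob_\mu$ the matrices $A_n$ are independent with law $\mu\in P(S)$, and
\[
G_0=I,\qquad G_n=A_n\cdots A_1,\qquad
\lambda_\mu=\lim_{n\to\infty}\tfrac1n\E_\mu\log\|G_n\|.
\]
Martingales refer to the filtration $\mathcal F_n=\sigma(A_1,\dots,A_n)$.

A law is \emph{strongly irreducible} if its support preserves no finite union of nonzero proper subspaces. It is \emph{proximal} if some product of matrices from its support has an algebraically simple dominant eigenvalue. \emph{Throughout, $\mu_0\in P(S)$ is strongly irreducible and proximal, and $\lambda_{\mu_0}=0$.} A subscript $0$ on an object depending on $\mu$ refers to $\mu_0$.

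Let $X=\mathbf P(\R^d)$, with the metric $\delta([x],[y])=\|x\wedge y\|/(\|x\|\|y\|)\le1$. Let $E=X\times\R$, with $\dist((\theta,s),(\theta',s'))=\delta(\theta,\theta')+|s-s'|$. The map $y\mapsto([y],\log\|y\|)$ identifies nonzero vectors, up to sign, with points of $E$. The linear action becomes
\[
A(\theta,s)=(A\theta,\,s+\xi(A,\theta)),\qquad
\xi(A,[x])=\log\frac{\|Ax\|}{\|x\|},
\]
and it commutes with the translations $\tau_a(\theta,s)=(\theta,s+a)$. For a starting point $z\in E$ we put $Z_n=(\theta_n,S_n)=G_nz$, and we write $\E_\mu^z$ when $z$ has to be shown. A unit vector $x$ corresponds to $z=([x],0)$, and then $S_n=\log\|G_nx\|$. For functions on $E$ or on $X$, let $P_\mu F(z)=\int F(Az)\,d\mu(A)$. A probability measure $\nu$ on $X$ is \emph{$\mu$-stationary} if $\nu P_\mu=\nu$.

The following classical result is all that we quote about random matrices.

\begin{proposition}[{Le Page \cite{LePage82}; see \cite[Proposition V.2.3 and Theorem V.5.1]{BL}}]\label{prop:input}
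There are $\alpha\in(0,1]$ and $n_0\ge1$ such that
\begin{equation}\label{eq:lepage}
\sup_{\theta\ne\theta'}\E_{\mu_0}\left[\frac{\delta(G_{n_0}\theta,G_{n_0}\theta')^\alpha}{\delta(\theta,\theta')^\alpha}\right]<1.
\end{equation}
The limit $\sigma_0^2=\lim_n\frac1n\E_{\mu_0}[(\log\|G_nx\|)^2]$ is the same for all unit vectors $x$, and $\sigma_0>0$.
\end{proposition}

We also use three textbook facts about martingales starting at $0$. Here and below, $B$ is a standard Brownian motion.
\begin{enumerate}[label=(M\arabic*),leftmargin=*,itemsep=3pt]
\item If $|M_{n+1}-M_n|\le c$ for all $n$, then $\Prob(|M_n|\ge r)\le2e^{-r^2/(2c^2n)}$ for $r\ge0$ \cite{Azuma}.
\item Almost surely, a martingale with bounded increments either has a finite limit or has $\limsup=+\infty$ and $\liminf=-\infty$ \cite[Theorem 4.3.1]{Durrett}.
\item Let $(M^j_t)_{t\ge0}$ be c\`adl\`ag martingales whose jumps are bounded by constants $c_j\to0$. If the predictable quadratic variations satisfy $\langle M^j\rangle_t\to\sigma^2t$ in probability for each $t$, then $M^j\tod\sigma B$ in the Skorokhod $J_1$ topology on every bounded interval \cite[Theorem 7.1.4]{EK}.
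\end{enumerate}

A \emph{near-critical limit} is a limit along every sequence $(\mu_j,z_j)$ such that $\mu_j\to\mu_0$ weakly, $\lambda_{\mu_j}\ne0$, and the starting points $z_j$ stay in a compact subset of $E$. Since the $z_j$ are arbitrary, such a limit is uniform on compact sets of starting points, and in particular over all unit vectors. Convergence in total variation implies weak convergence, so the five theorems below contain those of \cite{CLR}. We write $\nu_0$ for the unique $\mu_0$-stationary measure (see Lemma~\ref{lem:contraction}), and $\mathcal E$ for an exponential variable of mean $1$.

\subsection{Critical exponents and scaling limits}
The three observables are
\begin{gather*}
N=\#\{n\ge0:S_n\le0<S_{n+1}\},\qquad
L(a,b)=\#\{n\ge0:a\le S_n\le b\},\\
\Topp=\#\{n\ge0:-\sgn(\lambda_\mu)S_n>0\}.
\end{gather*}

\begin{theorem}\label{thm:escape}
The constant $\kappa_0=\frac12\iint|\xi(A,\theta)|\,d\mu_0(A)\,d\nu_0(\theta)$ lies in $(0,\infty)$. In the near-critical limit,
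\[
|\lambda_\mu|\,\E_\mu[N]\to\kappa_0,\qquad |\lambda_\mu|N\tod\kappa_0\mathcal E.
\]
Under $\Prob_{\mu_0}$, $N=\infty$ almost surely, for every starting point.
\end{theorem}

\begin{theorem}\label{thm:strip}
Let $a<b$. In the near-critical limit,
\[
|\lambda_\mu|\,\E_\mu[L(a,b)]\to b-a,\qquad |\lambda_\mu|L(a,b)\tod(b-a)\mathcal E.
\]
Under $\Prob_{\mu_0}$, $L(a,b)=\infty$ almost surely, for every starting point.
\end{theorem}

\begin{theorem}\label{thm:opposite}
In the near-critical limit,
\[
\lambda_\mu^2\,\E_\mu[\Topp]\to\frac{\sigma_0^2}2,\qquad
\lambda_\mu^2\,\Topp\tod\TT:=\int_0^\infty\one_{\{\sigma_0B_t-t>0\}}\,dt.
\]
\end{theorem}

\subsection{Renewal and diffusion limits}
The renewal kernel is $U_\mu=\sum_{n\ge0}P_\mu^n$, so that $U_\mu F(z)=\E_\mu^z\sum_{n\ge0}F(Z_n)$.

\begin{theorem}\label{thm:renewal}
If $\mu$ is close enough to $\mu_0$ and $\lambda_\mu\ne0$, the measures $U_\mu(z,\cdot)$ are locally finite. For every $F\in C_c(E)$, in the near-critical limit,
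\[
|\lambda_\mu|\,U_\mu F(z)\to\int_X\int_\R F(\theta,s)\,ds\,d\nu_0(\theta).
\]
\end{theorem}

\begin{theorem}\label{thm:diffusion}
Let $W_\mu(t)=-\lambda_\mu S_{\lfloor t/\lambda_\mu^2\rfloor}$. For every $T<\infty$, in the near-critical limit, $W_\mu\tod(\sigma_0B_t-t)_{0\le t\le T}$ in $D([0,T])$ with the $J_1$ topology.
\end{theorem}

\section{Organization of the Paper}

Section~\ref{sec:martingale} constructs the martingale, and Section~\ref{sec:residence} deduces Theorems~\ref{thm:diffusion} and~\ref{thm:opposite}. Section~\ref{sec:recurrence} proves recurrence at $\mu_0$. Section~\ref{sec:renewal} combines recurrence with Theorem~\ref{thm:opposite} to prove Theorem~\ref{thm:renewal}. Theorems~\ref{thm:escape} and~\ref{thm:strip} are proved together in Section~\ref{sec:counts}.

\section{Martingale Decomposition}\label{sec:martingale}

We first extend the contraction \eqref{eq:lepage} to nearby laws, and then use it to solve the Poisson equation. Since $S$ is compact, $\xi$ is bounded, and the maps $\theta\mapsto A\theta$ and $\theta\mapsto\xi(A,\theta)$ are Lipschitz uniformly in $A\in S$. We repeatedly use that $\E_\mu[\Phi(A_1,\dots,A_n,y)]$ is jointly continuous in $(\mu,y)$ when $\Phi$ is continuous. The H\"older norm on $X$ is $\|\varphi\|_\alpha=\|\varphi\|_\infty+[\varphi]_\alpha$. Positive constants $C,c$ may change from line to line, but do not depend on $\mu$ or $n$.

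\begin{lemma}\label{lem:contraction}
There are a compact neighbourhood $\cU$ of $\mu_0$ and $\rho<1$ such that every $\mu\in\cU$ has a unique stationary measure $\nu_\mu$, and
\begin{align}
\E_\mu\bigl[\delta(G_n\theta,G_n\theta')^\alpha\bigr]&\le C\rho^n\delta(\theta,\theta')^\alpha,\label{eq:contract}\\
\|P_\mu^n\varphi-\nu_\mu(\varphi)\|_\alpha&\le C\rho^n\|\varphi\|_\alpha,\label{eq:mix}\\
\E_\mu\Bigl[\sup_{n\ge0}\dist(G_nz,G_nz')\Bigr]&\le|s-s'|+C\delta(\theta,\theta')^\alpha\label{eq:couple}
\end{align}
for all $n\ge0$, all $\alpha$-H\"older $\varphi$, and all $z=(\theta,s)$ and $z'=(\theta',s')$ in $E$.
\end{lemma}

\begin{proof}
For non-parallel unit vectors $x,y$ and $w=x\wedge y/\|x\wedge y\|$,
\[
\frac{\delta(g[x],g[y])}{\delta([x],[y])}=\frac{\|(\wedge^2g)w\|}{\|gx\|\,\|gy\|}.
\]
The right side is continuous in $(g,x,y,w)$, and $(x,y,w)$ lies in a product of unit spheres. So the supremum in \eqref{eq:lepage} is continuous in the law, and stays below some $\rho^{n_0}<1$ near $\mu_0$. Iterating over blocks of $n_0$ matrices gives \eqref{eq:contract}.

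It follows that $[P_\mu^n\varphi]_\alpha\le C\rho^n[\varphi]_\alpha$, and this also bounds the oscillation of $P_\mu^n\varphi$. A stationary measure $\nu$ exists because $X$ is compact, and $\nu(P_\mu^n\varphi)=\nu(\varphi)$. This gives \eqref{eq:mix}, and hence uniqueness. Finally, the supremum in \eqref{eq:couple} is at most $|s-s'|+C\sum_n\delta(G_n\theta,G_n\theta')$, and $\delta\le\delta^\alpha$.
\end{proof}

From now on $\mu\in\cU$. Call a family $(\varphi_\mu)$ of functions on $X$ \emph{regular} if $\|\varphi_\mu\|_\alpha$ is bounded and $\varphi_\mu(\theta)$ is jointly continuous in $(\mu,\theta)$. For such a family $\nu_\mu(\varphi_\mu)$ is continuous in $\mu$, since by \eqref{eq:mix} it is the uniform limit of $P_\mu^n\varphi_\mu(\theta)$. Define
\begin{align*}
b_\mu(\theta)&=\int\xi(A,\theta)\,d\mu(A),&
h_\mu&=\sum_{n\ge0}\bigl(P_\mu^nb_\mu-\nu_\mu(b_\mu)\bigr),\\
\Delta_\mu(A,\theta)&=\xi(A,\theta)+h_\mu(A\theta)-h_\mu(\theta),&
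v_\mu(\theta)&=\int\Delta_\mu(A,\theta)^2\,d\mu(A).
\end{align*}
The family $b_\mu$ is regular. By \eqref{eq:mix} so is $h_\mu$, and hence so is $v_\mu$. Fix a common bound $R$ for $|\xi|$, $|h_\mu|$ and $|\Delta_\mu|$.

The corrected radius $Y_n=S_n+h_\mu(\theta_n)$ has increments $Y_{n+1}-Y_n=\Delta_\mu(A_{n+1},\theta_n)$. Since $h_\mu-P_\mu h_\mu=b_\mu-\nu_\mu(b_\mu)$, their conditional mean is the constant $\nu_\mu(b_\mu)$. By (M1) and the Borel--Cantelli lemma, $S_n/n\to\nu_\mu(b_\mu)$ almost surely, for every starting point. Applying this to the columns of $G_n$, we get
\begin{equation}\label{eq:furstenberg}
\lambda_\mu=\nu_\mu(b_\mu)=\iint\xi\,d\mu\,d\nu_\mu .
\end{equation}
In particular $\lambda_\mu\to0$ as $\mu\to\mu_0$. Moreover,
\begin{equation}\label{eq:martingale}
M_n:=Y_n-Y_0-n\lambda_\mu\quad\text{satisfies}\quad|S_n-S_0-n\lambda_\mu-M_n|\le2R,
\end{equation}
and $M_n$ is a martingale with increments bounded by $2R$ and with $\langle M\rangle_n=\sum_{k<n}(v_\mu(\theta_k)-\lambda_\mu^2)$. At $\mu_0$, \eqref{eq:mix} gives $\frac1n\E_{\mu_0}[M_n^2]\to\nu_0(v_0)$. By \eqref{eq:martingale},
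\begin{equation}\label{eq:variance}
\nu_0(v_0)=\sigma_0^2 .
\end{equation}

\begin{lemma}\label{lem:fclt}
Let $\mu_j\to\mu_0$, with $\lambda_{\mu_j}=0$ allowed, and let $\gamma_j\to0$ be nonzero real numbers. Under $\Prob_{\mu_j}$, for arbitrary starting points, $\gamma_jM_{\lfloor t/\gamma_j^2\rfloor}\tod\sigma_0B_t$ in $D([0,T])$.
\end{lemma}

\begin{proof}
Put $\varphi=v_\mu-\nu_\mu(v_\mu)$. The Markov property and \eqref{eq:mix} give $|\E_\mu[\varphi(\theta_k)\varphi(\theta_l)]|\le C\rho^{|k-l|}$, so $\E_\mu[(\sum_{k<n}\varphi(\theta_k))^2]\le Cn$. Also $\nu_\mu(v_\mu)-\lambda_\mu^2\to\sigma_0^2$ as $\mu\to\mu_0$. Therefore $\gamma_j^2\langle M\rangle_{\lfloor t/\gamma_j^2\rfloor}\to\sigma_0^2t$ in $L^2$, and (M3) applies.
\end{proof}

\section{Opposite-Phase Residence}\label{sec:residence}

The results on the diffusive scale follow directly from the martingale. When $\lambda_\mu\ne0$ we write
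\[
\eps=|\lambda_\mu|\le R,\qquad \varsigma=-\sgn(\lambda_\mu).
\]

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
By \eqref{eq:martingale}, $W_\mu(t)=-\lambda_\mu M_{\lfloor t/\eps^2\rfloor}-t+O(\eps)$, uniformly in $t$. Apply Lemma~\ref{lem:fclt} with $\gamma_j=-\lambda_{\mu_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opposite}]
Let the starting point range over a compact set. If $\varsigma S_n>0$, then $|M_n|\ge(n\eps-C)^+$ by \eqref{eq:martingale}. The square of this bound is at least $n^2\eps^2-2Cn\eps$, so (M1) gives
\begin{equation}\label{eq:tail}
\Prob_\mu(\varsigma S_n>0)\le Ce^{-cn\eps^2}.
\end{equation}
Now $\eps^2\Topp=\int_0^\infty\one_{\{W_\mu(t)>0\}}\,dt$. By \eqref{eq:tail}, the part of this integral over $[T,\infty)$ has mean at most $Ce^{-cT}$. The corresponding part of $\TT$ also has mean tending to $0$ as $T\to\infty$, because
\[
\E[\TT]=\int_0^\infty\Prob(\sigma_0B_1>\sqrt t)\,dt=\sigma_0^2\,\E[(B_1^+)^2]=\frac{\sigma_0^2}2<\infty .
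\]
By dominated convergence, the bounded functional $w\mapsto\int_0^T\one_{\{w(t)>0\}}\,dt$ is $J_1$-continuous at every continuous path whose zero set is Lebesgue-null. By Fubini's theorem, $\sigma_0B_t-t$ is almost surely such a path. Theorem~\ref{thm:diffusion} therefore gives convergence of the laws and of the means of the integrals over $[0,T]$. Now let $T\to\infty$.
\end{proof}

\section{Recurrence at the Critical Law}\label{sec:recurrence}

In this section $\mu=\mu_0$. We must exclude that the logarithmic radius behaves like a walk on a lattice. The useful feature of the critical law is that the products $G_n$ have a limit point of rank one \emph{without any normalization}.

\begin{proposition}\label{prop:recurrence}
There is $\theta_*\in X$ such that, for every starting point, $\Prob_{\mu_0}$-almost surely every point of $\{\theta_*\}\times\R$ is a limit point of $(Z_n)$. Consequently, every bounded continuous function $\psi$ on $E$ with $P_0\psi=\psi$ is constant.
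\end{proposition}

\begin{proof}
Let $\Gamma$ be the semigroup generated by $\pm I$ and $\supp\mu_0$. Closures of orbits are taken in $\R^d$. Note that $y'\in\overline{\Gamma y}$ implies $\overline{\Gamma y'}\subset\overline{\Gamma y}$.

\smallskip
\emph{Step 1: oscillation.} By Lemma~\ref{lem:fclt} and $\sigma_0>0$, we have $\Prob_{\mu_0}(|M_n|\le r)\to0$ for every $r$. So $(M_n)$ is almost surely unbounded. By (M2) and \eqref{eq:martingale}, $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$. Hence, from every starting point, $(Z_n)$ almost surely visits the compact set $K=X\times[-R,R]$ infinitely often. Also, every orbit $\Gamma y$ with $y\ne0$ contains arbitrarily long and arbitrarily short vectors.

\smallskip
\emph{Step 2: a limit of rank one.} Consider the columns $G_ne_1,\dots,G_ne_d$. Almost surely, the projective distances between them tend to $0$ by \eqref{eq:contract}, and the ratios of their lengths stay bounded by \eqref{eq:couple}. By Step 1, $|\log\|G_ne_1\||\le R$ infinitely often. Fix one such realization with all $G_n\in\Gamma$. A subsequence of $(G_n)$ then converges to a matrix $\pi$ with nonzero parallel columns. Write $\pi y=\ell(y)u$, with $u$ a unit vector and $\ell\ne0$ a linear form, and put $\theta_*=[u]$.

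The common kernel of the forms $\ell\circ g$, $g\in\Gamma$, is a proper invariant subspace, so it is $\{0\}$. We can therefore choose among these forms a system of coordinates $\ell_i=\ell\circ g_i$, $1\le i\le d$. Since $\pi$ is a limit of elements of $\Gamma$,
\begin{equation}\label{eq:coordinates}
\ell_i(y)u=\pi g_iy\in\overline{\Gamma y}\qquad(y\in\R^d,\ 1\le i\le d).
\end{equation}

\smallskip
\emph{Step 3: $\R u\subset\overline{\Gamma y}$ for every $y\ne0$.} The set $H=\{t\in\R:e^tu\in\overline{\Gamma u}\}$ is a closed additive semigroup. By \eqref{eq:coordinates},
\begin{equation}\label{eq:H}
\text{each coordinate of each vector in $\Gamma u$ is $0$ or $\pm e^t$ with $t\in H$.}
\end{equation}
By Step 1, $H$ therefore has both positive and negative elements. This makes it a group. Indeed, if $t,t'\in H$ have opposite signs, there are integers $p,q\ge1$ with $pt+qt'$ arbitrarily close to $0$, and then $(p-1)t+qt'\in H$ approximates $-t$. Thus $H=\R$ or $H=a\Z$ with $a>0$.

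Suppose that $H=a\Z$. Divide each vector of $\Gamma u$ by a coordinate of largest modulus. By \eqref{eq:H}, one coordinate is then $1$ and all lie in the countable compact set $\{0\}\cup\{\pm e^{-ka}:k\ge0\}$. So the closure of $\Gamma\theta_*$ in $X$ is countable. This compact invariant set carries a stationary measure $\nu$, which must have atoms. The atoms of maximal mass form a finite set. By the identity $\nu\{\theta\}=\int\nu\{A^{-1}\theta\}\,d\mu_0(A)$, that set is preserved by $\mu_0$-almost every $A$, and hence by every $A\in\supp\mu_0$. As $d\ge2$, this contradicts strong irreducibility.

So $H=\R$, that is, $\R u\subset\overline{\Gamma u}$. The claim follows from \eqref{eq:coordinates}, since every $y\ne0$ has a nonzero coordinate.

\smallskip
\emph{Step 4: recurrence.} Let $O\subset E$ be an open set meeting $\{\theta_*\}\times\R$, and let $p(z)$ be the probability that the chain started at $z$ ever visits $O$. The function $p$ is positive by Step 3 and lower semicontinuous by Fatou's lemma, so $\inf_Kp>0$. Let $\Omega_k$ be the event that $O$ is visited at some time $\ge k$. For $n\ge k$ we have $\Prob_{\mu_0}(\Omega_k\mid\mathcal F_n)\ge p(Z_n)$. By Step 1 the right side is infinitely often at least $\inf_Kp$, while by L\'evy's zero--one law the left side tends to $\one_{\Omega_k}$. So $\Omega_k$ has probability one for every $k$. Taking $O$ from a countable base proves the first assertion.

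Finally, if $\psi$ is bounded and continuous and $P_0\psi=\psi$, then $\psi(Z_n)$ is a bounded martingale. It converges almost surely, and its limit can only be $\psi(\theta_*,0)$. Taking expectations gives $\psi(z)=\psi(\theta_*,0)$.
\end{proof}

\section{Near-Critical Renewal Measure}\label{sec:renewal}

We prove Theorem~\ref{thm:renewal} by compactness. The first lemma reduces higher moments of counts to first moments, and will be used again in Section~\ref{sec:counts}. For a Borel set $\cC\subset E\times S$, let
\[
N_\cC=\#\{n\ge0:(Z_n,A_{n+1})\in\cC\}.
\]

\begin{lemma}[Binomial moments]\label{lem:kac}
Let $K\subset E$ contain $Az$ for every $(z,A)\in\cC$. Then for $z\in K$ and $k\ge1$,
\[
\Bigl(\inf_{y\in K}\E_\mu^y[N_\cC]\Bigr)^k\le\E_\mu^z\binom{N_\cC}k\le\Bigl(\sup_{y\in K}\E_\mu^y[N_\cC]\Bigr)^k .
\]
\end{lemma}

\begin{proof}
Sort the $k$-element sets of counted times by their least element $n$, and use the Markov property at time $n+1$:
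\[
\E_\mu^z\binom{N_\cC}k=\E_\mu^z\left[\sum_{n\ge0}\one_\cC(Z_n,A_{n+1})\,\E_\mu^{Z_{n+1}}\binom{N_\cC}{k-1}\right].
\]
In each nonzero term $Z_{n+1}\in K$, so the bounds follow by induction on $k$.
\end{proof}

The second lemma gives the renewal limit for one particular family of test functions. It is a discrete form of Tanaka's formula for local time.

\begin{lemma}[Tanaka formula]\label{lem:tanaka}
There are functions $D_\mu\ge0$ on $E$, jointly continuous in $(\mu,z)$ and supported in a fixed compact set, such that in the near-critical limit
\begin{equation}\label{eq:one-function}
\eps\,U_\mu D_\mu(z)\to\frac{\sigma_0^2}2=\int D_0\,d(\nu_0\otimes\Leb).
\end{equation}
Moreover, after shrinking $\cU$, for every compact $K\subset E$,
\begin{equation}\label{eq:green}
\sup_{z\in E}\eps\,U_\mu\one_K(z)\le C_K\qquad(\mu\in\cU,\ \lambda_\mu\ne0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mix} and \eqref{eq:variance}, we can fix $k$ and shrink $\cU$ so that $P_\mu^kv_\mu\ge\sigma_0^2/2$ on $X$. Take an even probability density $\chi\in C_c(\R)$ that equals a constant $\chi(0)>0$ for $|y|\le1+(k+2)R$. Let $f(y)=\int(y-a)^+\chi(a)\,da$. Then $f''=\chi$, $0\le f'\le1$, $f=0$ near $-\infty$, and $f'=1$ near $+\infty$. Writing $\Delta=\Delta_\mu(A,\theta)$, define
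\[
D_\mu(\theta,s)=\int_S\int_0^1\Delta^2\,(1-t)\,\chi\bigl(s+h_\mu(\theta)+t\Delta\bigr)\,dt\,d\mu(A).
\]
The continuity and support properties are clear. Since $\int D_\mu(\theta,s)\,ds=v_\mu(\theta)/2$, the equality in \eqref{eq:one-function} follows from \eqref{eq:variance}.

The increments of $\varsigma Y_n$ have conditional mean $-\eps$, and $\chi$ is even. So Taylor's formula with integral remainder gives
\[
\E_\mu\bigl[f(\varsigma Y_{n+1})-f(\varsigma Y_n)\mid\mathcal F_n\bigr]=D_\mu(Z_n)-\eps f'(\varsigma Y_n).
\]
For a sufficiently large constant $r$,
\[
\one_{\{\varsigma S_n>r\}}\le f'(\varsigma Y_n)\le\one_{\{\varsigma S_n>-r\}},\qquad
0\le f(\varsigma Y_n)\le(\varsigma S_n+r)^+ .
\]
Moving the threshold from $0$ to $\pm r$ amounts to translating the starting point. Hence \eqref{eq:tail} and $|S_n-S_0|\le nR$ show that $\E_\mu[f(\varsigma Y_n)]\to0$ as $n\to\infty$, for fixed $\mu$ and $z$. Taking expectations in Taylor's formula and summing over $n$, we obtain
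\[
\eps\,U_\mu D_\mu(z)=\eps^2\,\E_\mu^z\Bigl[\sum_{n\ge0}f'(\varsigma Y_n)\Bigr]-\eps f(\varsigma Y_0).
\]
The sum lies between the values of $\Topp$ for the two starting points $\tau_{\pm r}z$. Theorem~\ref{thm:opposite} now gives \eqref{eq:one-function}.

For $|s|\le1+kR$ we have $D_\mu(\theta,s)=\chi(0)v_\mu(\theta)/2$. Therefore $P_\mu^kD_\mu\ge\chi(0)\sigma_0^2/4$ on $K_1=X\times[-1,1]$, and
\[
U_\mu\one_{K_1}\le C\,U_\mu P_\mu^kD_\mu\le C\,U_\mu D_\mu .
\]
By \eqref{eq:one-function}, we can shrink $\cU$ so that $\eps\,U_\mu\one_{K_1}\le C$ on $K_1$. The strong Markov property at the first visit to $K_1$ extends this bound to all of $E$. Every compact set is covered by finitely many translates of $K_1$, which proves \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renewal}]
Local finiteness follows from \eqref{eq:green}. Fix a sequence $(\mu_j,z_j)$ as in the definition of a near-critical limit, and put $\eps_j=|\lambda_{\mu_j}|$.

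\smallskip
\emph{Step 1: the starting point is forgotten.} Let $F$ be Lipschitz with compact support $K$, and put $\psi_j=\eps_jU_{\mu_j}F$. These functions are uniformly bounded by \eqref{eq:green}. For $z,z'\in E$, let $Q=\sup_n\dist(G_nz,G_nz')$, and let $V,V'$ be the numbers of visits of the two orbits to $K$. Since $F$ is bounded and Lipschitz,
\[
\sum_{n\ge0}|F(G_nz)-F(G_nz')|\le C\sqrt Q\,(V+V').
\]
Lemma~\ref{lem:kac} and \eqref{eq:green} give $\eps_j^2\,\E_{\mu_j}[(V+V')^2]\le C$. By the Cauchy--Schwarz inequality, $|\psi_j(z)-\psi_j(z')|^2\le C\,\E_{\mu_j}[Q]$. So the $\psi_j$ are equicontinuous, by \eqref{eq:couple}.

By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly to a bounded continuous $\psi$. The identity $\psi_j=\eps_jF+P_{\mu_j}\psi_j$ gives $\psi=P_0\psi$, so $\psi$ is constant by Proposition~\ref{prop:recurrence}. It follows that
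\begin{equation}\label{eq:forget}
\psi_j(\tau_az_j)-\psi_j(z_j)\to0\qquad(a\in\R).
\end{equation}

\smallskip
\emph{Step 2: identification of the limit.} By \eqref{eq:green}, the measures $m_j=\eps_jU_{\mu_j}(z_j,\cdot)$ are vaguely relatively compact. Pass to a subsequence with limit $m$. We must show that $m=\nu_0\otimes\Leb$.

Translations commute with the action, so $\psi_j(\tau_az_j)=m_j(F\circ\tau_a)$. Thus \eqref{eq:forget} gives $m(F\circ\tau_a)=m(F)$ for all compactly supported Lipschitz $F$. So $m$ is translation invariant, and $m=\beta\otimes\Leb$ for a finite measure $\beta$ on $X$.

For $F\in C_c(E)$ we have $m_j(F)=\eps_jF(z_j)+m_j(P_{\mu_j}F)$. Here $P_{\mu_j}F\to P_0F$ uniformly, with supports in a fixed compact set. Hence $mP_0=m$. Testing against products $\varphi(\theta)\zeta(s)$ gives $\beta P_0=\beta$, so $\beta$ is a multiple of $\nu_0$. In the same way $m_j(D_{\mu_j})\to m(D_0)$, and \eqref{eq:one-function} shows that the multiple is $1$.
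\end{proof}

\section{Escape Counts and Time Spent in a Fixed Strip}\label{sec:counts}

Both remaining observables have the form $N_\cC$, so one statement covers them. Let $\widetilde m=\nu_0\otimes\Leb\otimes\mu_0$.

\begin{proposition}\label{prop:count}
Let $\cC\subset E\times S$ be a relatively compact Borel set with $\widetilde m(\partial\cC)=0$, and put $\kappa=\widetilde m(\cC)$. In the near-critical limit, $\E_\mu[(\eps N_\cC)^k]\to k!\,\kappa^k$ for every $k\ge1$, and $\eps N_\cC\tod\kappa\mathcal E$.
\end{proposition}

\begin{proof}
Since $A_{n+1}$ is independent of $Z_n$, we have $\eps\,\E_\mu^z[N_\cC]=(\eps U_\mu(z,\cdot)\otimes\mu)(\cC)$. By Theorem~\ref{thm:renewal} these product measures converge vaguely to $\widetilde m$. The portmanteau theorem gives $\eps\,\E_\mu^z[N_\cC]\to\kappa$, uniformly for $z$ in compact sets.

Apply Lemma~\ref{lem:kac} with a compact set $K$ that also contains the starting points. It gives $\eps^k\,\E_\mu\binom{N_\cC}k\to\kappa^k$ for every $k$. The polynomial $n^k-k!\binom nk$ is a linear combination of the $\binom ni$ with $i<k$, so $\E_\mu[(\eps N_\cC)^k]\to k!\,\kappa^k$. These are the moments of $\kappa\mathcal E$, whose law is determined by its moments.
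\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:escape} and~\ref{thm:strip}]
For $L(a,b)$, apply Proposition~\ref{prop:count} to $\cC=X\times[a,b]\times S$, for which $\kappa=b-a$.

For $N$, apply it to $\cC=\{(\theta,s,A):-\xi(A,\theta)<s\le0\}$. This set is relatively compact. Its boundary lies in $\{s=0\}\cup\{s=-\xi(A,\theta)\}$, which is $\widetilde m$-null by Fubini's theorem. Integrating first in $s$, we get
\[
\kappa=\iint\xi^+\,d\mu_0\,d\nu_0=\kappa_0,
\]
because $\iint\xi\,d\mu_0\,d\nu_0=0$ by \eqref{eq:furstenberg}. Clearly $\kappa_0\le R$. By stationarity, $\int\E_{\mu_0}^{(\theta,0)}|S_n|\,d\nu_0(\theta)\le2n\kappa_0$. So $\kappa_0=0$ would force $S_n\equiv0$ almost surely for $\nu_0$-almost every $\theta$, contrary to $\sigma_0>0$.

Finally, by Proposition~\ref{prop:recurrence}, $\Prob_{\mu_0}$-almost surely every real number is a limit point of $(S_n)$. The sequence then visits $[a,b]$ infinitely often and crosses $0$ upwards infinitely often. Hence $L(a,b)=N=\infty$.
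\end{proof}

\begin{thebibliography}{99}

\bibitem{Azuma} K. Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{BM} P. G. Barrientos and D. Malicet, Limit theorems for random matrix products with a simple top Lyapunov exponent, arXiv:2610.12678, 2026.

\bibitem{BQ} Y. Benoist and J.-F. Quint, Central limit theorem for linear groups, \emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{Bougerol} P. Bougerol, Oscillation de produits de matrices al\'eatoires dont l'exposant de Lyapounov est nul, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986, 27--36.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem{CGLR} C. Chalhoub, V. P. H. Goverse, J. S. W. Lamb and M. Rasmussen, Analytic dependence of the Lyapunov moment function and the projective stationary measure for random matrix products, arXiv:2512.05034, 2025.

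\bibitem{CLR} C. Chalhoub, J. S. W. Lamb and M. Rasmussen, Critical exponents and near-critical limits for random matrix products, arXiv:2611.34333, 2026.

\bibitem{DK} D. A. Darling and M. Kac, On occupation times for Markoff processes, \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel, Renewal theory for transient Markov chains with asymptotically zero drift, arXiv:1907.07940, 2019.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Furstenberg} H. Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

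\bibitem{FK} H. Furstenberg and H. Kesten, Products of random matrices, \emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{Gordin} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{GLP} I. Grama, \'E. Le Page and M. Peign\'e, Conditioned limit theorems for products of random matrices, \emph{Probab. Theory Related Fields} 168 (2017), 601--639.

\bibitem{GL} Y. Guivarc'h and \'E. Le Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 503--574.

\bibitem{GR} Y. Guivarc'h and C. R. E. Raja, Recurrence and ergodicity of random walks on linear groups and on homogeneous spaces, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1313--1349.

\bibitem{GU} Y. Guivarc'h and R. Urban, Semigroup actions on tori and stationary measures on projective spaces, \emph{Studia Math.} 171 (2005), 33--66.

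\bibitem{Kesten} H. Kesten, Renewal theory for functionals of a Markov chain with general state space, \emph{Ann. Probab.} 2 (1974), 355--386.

\bibitem{LePage82} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires, in \emph{Probability Measures on Groups}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{LePage89} \'E. Le Page, R\'egularit\'e du plus grand exposant caract\'eristique des produits de matrices al\'eatoires ind\'ependantes et applications, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 109--142.

\bibitem{SS} E. Schulte-Geers and W. Stadje, Small drift limit theorems for random walks, \emph{J. Appl. Probab.} 54 (2017), 199--212.

\end{thebibliography}

\end{document}
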